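\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{ques}{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ulim}[1]{#1\text{-}\!\lim}

\begin{document}

\title[Cubic recurrence and almost automorphy]{Cubic recurrence sets, the Ramsey property and higher order almost automorphy}
\author{Claude}
\date{Autonomous unpublished manuscript}

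\begin{abstract}
Let $\F_{P_d}$ (resp. $\F_{B_d}$) be the family of all $F\subset\Z$ such that every set of positive measure in a measure preserving system (resp. every non-empty open set in a minimal system) returns to itself simultaneously along a finite IP-set of length $d$ contained in $F$. Huang, Shao and Ye asked whether the duals of these families characterize $d$-step almost automorphic points. They also left open whether the families have the Ramsey property, and whether their members meet every Nil$_d$ Bohr$_0$-set.

We show that the three answers are negative for every $d\ge2$, and we determine what holds instead:
(1) for each $d$, a point of a minimal system is $\F_{P_d}^*$-recurrent, or $\F_{B_d}^*$-recurrent, exactly when it is almost automorphic in the classical sense.
(2) this remains true for the actions of a countable abelian group $G$ if and only if $G/\ell G$ is finite for every prime $\ell$.
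(3) the loss of order under finite partitions is given exactly by the Ramsey numbers of the disjoint unions theorem.
\end{abstract}

\maketitle

\section{Introduction}

In this paper $G$ is a countable abelian group. A \emph{topological dynamical system} (t.d.s.) $(X,T)$ is a compact metric space $X$ with an action $g\mapsto T^g$ of $G$ by homeomorphisms. The case of main interest is $G=\Z$, and we stay with it until the statement of Theorem~B. We begin with the background of the problem; the results come afterwards.

Almost automorphy goes back to Bochner. Veech \cite{V65} proved that a minimal system has an almost automorphic (AA) point if and only if it is an almost one-to-one extension of its maximal equicontinuous factor. Such points can be recognized from the sets $N(x,U)=\{g:T^gx\in U\}$. For a family $\F$ of subsets of $G$, call $x$ \emph{$\F^*$-recurrent} if $N(x,U)$ meets every member of $\F$ for each neighborhood $U$ of $x$. Furstenberg \cite[Theorem 9.13]{F} showed that $x$ is AA if and only if it is $\F^*$-recurrent for the family of infinite difference sets.

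The regionally proximal relations $\RP^{[d]}$ of Host, Kra and Maass \cite{HKM} are equivalence relations in every minimal system, by a theorem of Shao and Ye \cite{SY}. A point is \emph{$d$-step AA} if its $\RP^{[d]}$-class is a singleton, and $1$-step AA means AA. These points were studied by Huang, Shao and Ye \cite{HSY}. They proved, for each of several families $\F$, that
\begin{equation}\label{e:HSY}
(x,y)\in\RP^{[d]}\iff N(x,U)\in\F\ \text{ for every neighborhood $U$ of $y$.}
\end{equation}
Among these are the families $\F_{Poi_d}$ and $\F_{Bir_d}$ of sets of measurable and topological $d$-recurrence. Both have the Ramsey property, and it follows that their duals characterize the $d$-step AA points. The equivalence \eqref{e:HSY} also holds for the family $\F_{SG_d}$ of sums with gaps of Host and Kra \cite{HK}, and for two cubic families, which we now recall.

For $g_1,\ldots,g_d\in G$ and $\emptyset\ne\alpha\subset[d]=\{1,\ldots,d\}$ put $g_\alpha=\sum_{i\in\alpha}g_i$. The set $FS(g_1,\ldots,g_d)$ of all $g_\alpha$ is a \emph{finite IP-set of length $d$}; as in \cite{HSY}, there is no restriction on the $g_i$. Let $E\subset G$ be finite. A set $A$ in a measure preserving system, resp. an open set $U$ in a t.d.s., \emph{returns along $E$} if
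$$\mu\Big(A\cap\bigcap_{g\in E}T^{-g}A\Big)>0,\qquad\text{resp.}\qquad U\cap\bigcap_{g\in E}T^{-g}U\ne\emptyset .$$
A set $F$ is a \emph{Poincar\'e recurrence set of order $d$}, written $F\in\F_{P_d}$, if every set of positive measure in every probability measure preserving system returns along some finite IP-set of length $d$ contained in $F$. The family $\F_{B_d}$ of \emph{Birkhoff recurrence sets of order $d$} is defined in the same way, with the non-empty open subsets of minimal systems.

By \eqref{e:HSY}, a point which is $\F^*$-recurrent for $\F=\F_{SG_d}$, $\F_{P_d}$ or $\F_{B_d}$ is $d$-step AA. Question~2 of \cite[Section 1.3]{HSY} asks for the converse. It was observed there that the case of $\F_{SG_d}$ would follow if every Nil$_d$ Bohr$_0$-set met every $SG_d$-set, as asked in \cite{HK}. Konieczny \cite{Ko} obtained this with $SG_{4d}$ in place of $SG_d$, and Cao and Zhao \cite{CZ} recently proved it in full. To our knowledge the two cubic cases have remained open. We list them together with the two approaches proposed and left open in \cite{HSY}. Here $\F_{d,0}$ is the family of Nil$_d$ Bohr$_0$-sets.

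\begin{ques}[Huang, Shao and Ye]
Let $d\in\N$.
\begin{enumerate}
\item[(a)] Is a point of a minimal system $d$-step AA if and only if it is $\F_{P_d}^*$-recurrent, and if and only if it is $\F_{B_d}^*$-recurrent?
\item[(b)] Do $\F_{P_d}$ and $\F_{B_d}$ have the Ramsey property?
\item[(c)] Are $\F_{P_d}$ and $\F_{B_d}$ contained in $\F_{d,0}^*$?
\end{enumerate}
\end{ques}

We settle all three parts. The first theorem says that cubic recurrence of a point does not depend on the order at all.

\begin{thmx}
Let $G=\Z$, let $x$ be a point of a minimal system and let $d\in\N$. The following are equivalent.
\begin{enumerate}
\item $x$ is $\F_{P_d}^*$-recurrent;
\item $x$ is $\F_{B_d}^*$-recurrent;
\item $x$ is almost automorphic.
\end{enumerate}
\end{thmx}

Every point of the minimal $2$-step nilsystem $(u,v)\mapsto(u+\lambda,v+2u+\lambda)$ on $\T^2$, with $\lambda$ irrational, is $d$-step AA for all $d\ge2$, and none is AA. So (a) has a negative answer for every $d\ge 2$.

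The definitions make sense for any $G$, and the general case explains the collapse. For a minimal system let $X_{eq}$ be the maximal equicontinuous factor and let $X_\infty=X/\RP^{[\infty]}$, where $\RP^{[\infty]}=\bigcap_d\RP^{[d]}$.

\begin{thmx}
Let $G$ be a countable abelian group and let $x$ be a point of a minimal system $(X,T)$. The following are equivalent.
\begin{enumerate}
\item $x$ is $\F_{P_d}^*$-recurrent for some $d\in\N$;
\item $x$ is $\F_{B_d}^*$-recurrent for some $d\in\N$;
\item $x$ is $\infty$-step AA and $X_\infty\to X_{eq}$ is finite-to-one.
\end{enumerate}
\end{thmx}

\begin{thmx}
For a countable abelian group $G$ the following are equivalent.
\begin{enumerate}
\item The conclusion of Theorem A holds for all minimal actions of $G$ and all $d\in\N$;
\item $G/\ell G$ is finite for every prime $\ell$.
\end{enumerate}
\end{thmx}

For part (b), write $d\to(k)_r$ if every $r$-coloring of the non-empty subsets of $[d]$ admits $k$ pairwise disjoint non-empty sets all of whose non-empty unions have the same color.

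\begin{thmx}
Let $G=\Z$ and $d,k,r\in\N$. The following are equivalent.
\begin{enumerate}
\item $d\to(k)_r$;
\item if $F_1\cup\cdots\cup F_r\in\F_{P_d}$, then some $F_i$ is in $\F_{P_k}$;
\item if $F_1\cup\cdots\cup F_r\in\F_{B_d}$, then some $F_i$ is in $\F_{B_k}$;
\item if $F_1\cup\cdots\cup F_r\in\F_{P_d}$, then some $F_i$ is in $\F_{B_k}$.
\end{enumerate}
\end{thmx}

In particular (b) fails for every $d\ge2$ (Corollary~\ref{c:ramsey}). Part (c) fails strongly: for every $d$, some member of $\F_{P_d}$ misses a Nil$_2$ Bohr$_0$-set (Example~\ref{ex:threshold}). We also show that $\F_{P_d}\ne\F_{B_d}$ for every $d$ (Example~\ref{ex:kriz}). Table~\ref{tab} sums up the situation for $G=\Z$ and $d\ge2$. Its first row is from \cite{HSY}, its second from \cite{HSY,CZ}, and its last row is new.

\begin{table}[!h]
\caption{Families satisfying \eqref{e:HSY}}\label{tab}
\begin{center}
\begin{tabular}{|l|c|c|c|}
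\hline
$\F$ & Ramsey property & $\F\subset\F_{d,0}^*$ & $\F^*$-recurrent points\\ \hline
$\F_{Poi_d}$, $\F_{Bir_d}$ & yes & yes & $d$-step AA\\ \hline
$\F_{SG_d}$ & no for $d=2$ & yes & $d$-step AA\\ \hline
$\F_{P_d}$, $\F_{B_d}$ & no & no & AA\\ \hline
\end{tabular}
\end{center}
\end{table}

Our method comes from the work of Ye and Yu on sensitivity \cite[Section 4.2]{YY}. To separate two orbits along finite IP-sets, they select generators one at a time by a quantitative form of Poincar\'e recurrence, replacing $U$ by $U\cap T^{-g}U$ after each choice. They then combine this with the description of $\RP^{[\infty]}$ by finite IP-sets. We use the selection twice. In its original form it shows that an $\F_{P_d}^*$-recurrent point is $\infty$-step AA. Next we note that each step needs only a set of single recurrence, and that different steps may use different sets. This allows us to steer the sums $g_\alpha$ so that the points $T^{g_\alpha}x$ land near \emph{different} points of a fiber of $X_\infty\to X_{eq}$. In \eqref{e:HSY} they must all be near one point $y$, whereas to prevent recurrence they only have to stay away from $x$.

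We do not know whether, for the groups excluded by Theorem C, the least admissible $d$ is always the same in statements (1) and (2) of Theorem B.

Section 2 contains the definitions and the known results that we use. In Section 3 we give criteria for a set to be a cubic recurrence set. Theorems A and B are proved in Section 4. In Section 5 we study the sets defined by quadratic maps, prove Theorems C and D, and give the examples.

\section{Preliminaries}

Here we fix the notation and state the results that are quoted later. Unless we say otherwise, $G$ is an arbitrary countable abelian group.

\subsection{Topological dynamical systems}
All metrics on phase spaces are denoted by $\rho$. A pair $(x,y)$ is \emph{proximal} if $\inf_g\rho(T^gx,T^gy)=0$. A system is \emph{distal} if it has no proximal pair of distinct points. A distal system with a dense orbit is minimal \cite{A}. Since $G$ is abelian, every minimal system carries an invariant probability measure, and this measure has full support.

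For a minimal system $(X,T)$ we fix an invariant metric on $X_{eq}$. For $g\in G$ the function $w\mapsto\rho(T^gw,w)$ on $X_{eq}$ is continuous and invariant, hence constant. We denote its value by $|g|$. Clearly $|-g|=|g|$ and $|g+h|\le|g|+|h|$.

\subsection{Regionally proximal relations}
A pair $(x,y)$ is in $\RP^{[d]}(X)$ if for every $\delta>0$ there are $x',y'\in X$ and $g_1,\ldots,g_d\in G$ with $\rho(x,x')<\delta$, $\rho(y,y')<\delta$ and
$$\rho(T^{g_\alpha}x',T^{g_\alpha}y')<\delta\quad\text{for all }\emptyset\ne\alpha\subset[d].$$
These relations decrease with $d$. For $d\in\N\cup\{\infty\}$ let $\RP^{[d]}[x]$ be the set of all $y$ with $(x,y)\in\RP^{[d]}(X)$. The point $x$ is $d$-step AA if $\RP^{[d]}[x]=\{x\}$.

The next result is due to Shao and Ye \cite{SY}; for groups other than $\Z$ see also \cite{GGY}.

\begin{prop}\label{p:SY}
Let $(X,T)$ be minimal and $d\in\N$.
\begin{enumerate}
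\item $\RP^{[d]}(X)$ is a closed invariant equivalence relation containing all proximal pairs.
\item A factor map $X\to Y$ sends $\RP^{[d]}(X)$ onto $\RP^{[d]}(Y)$.
\item $(x,y)\in\RP^{[d]}(X)$ if and only if $N(x,U)$ contains a finite IP-set of length $d+1$ for every neighborhood $U$ of $y$.
\end{enumerate}
\end{prop}

By (2) and compactness, $\RP^{[\infty]}(X_\infty)$ is the diagonal. Hence $X_\infty$ is distal by (1).

\begin{prop}[Veech \cite{V68}]\label{p:Veech}
Let $(X,T)$ be minimal. Then $X_{eq}=X/\RP^{[1]}(X)$. Moreover, if $(x,y)\in\RP^{[1]}(X)$, then there are $z\in X$ and a sequence $(t_i)$ in $G$ such that $T^{t_i}x\to z$ and $T^{-t_i}z\to y$.
\end{prop}

We write $\pi:X\to X_\infty$ and $\tau:X_\infty\to X_{eq}$ for the factor maps. As $X_{eq}$ is also the maximal equicontinuous factor of $X_\infty$, the fibers of $\tau$ are the $\RP^{[1]}$-classes of $X_\infty$.

\subsection{Families}
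A \emph{family} is a collection $\F$ of subsets of $G$ closed under taking supersets. Its \emph{dual} $\F^*$ consists of the sets that meet every member of $\F$. The family has the \emph{Ramsey property} if $F_1\cup F_2\in\F$ implies $F_1\in\F$ or $F_2\in\F$.

The definitions and the existence of invariant measures give
$$\F_{P_{d+1}}\subset\F_{P_d},\qquad\F_{B_{d+1}}\subset\F_{B_d},\qquad\F_{P_d}\subset\F_{B_d}.$$
So an $\F_{B_d}^*$-recurrent point is $\F_{P_d}^*$-recurrent. Members of $\F_{P_1}$ and $\F_{B_1}$ are called \emph{Poincar\'e sets} and \emph{Birkhoff sets}.

A \emph{$\Delta$-set} is a set $\{s_j-s_i:i<j\}$, where $(s_i)$ is an infinite sequence in $G$. Let $\F_{fip}$ be the family of sets containing finite IP-sets of every length. By the disjoint unions theorem \cite[Section 3.4]{GRS}, for all $k$ and $r$ there is $d$ with $d\to(k)_r$. Therefore $\F_{fip}$ has the Ramsey property. Finally, a subset of $\Z$ is a \emph{Nil$_d$ Bohr$_0$-set} if it contains some $N(x,U)$, where $U$ is a neighborhood of a point $x$ in a $d$-step nilsystem.

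\subsection{Ultrafilters}
We refer to \cite{HS} for the semigroup $\beta G$ of ultrafilters on $G$. Its operation is defined by
$$F\in p+q\iff\{g:F-g\in q\}\in p.$$
Thus $\ulim{(p+q)}f=\ulim{p}_g\,\ulim{q}_hf(g+h)$ for a map $f$ from $G$ to a compact metric space. For $p_1,\ldots,p_d\in\beta G$ and $\alpha=\{i_1<\cdots<i_k\}$ we put $p_\alpha=p_{i_1}+\cdots+p_{i_k}$.

In a t.d.s. let $px=\ulim{p}_gT^gx$. Then $(p+q)x=p(qx)$, factor maps commute with $p$, and $N(x,U)\in p$ for each neighborhood $U$ of $px$. The orbit closure of $x$ is $\{px:p\in\beta G\}$. If $px=py$, then $(x,y)$ is proximal. Hence $p$ acts injectively on a distal system.

\subsection{Technical lemmas}
We close the section with two known facts.

\begin{lem}[{\cite[Theorem 3.11]{HS}}]\label{l:uf}
Let $\F$ be a family with the Ramsey property and $\emptyset\notin\F$. If $\mathcal A\subset\F$ is non-empty and closed under finite intersections, then there is an ultrafilter $p$ with $\mathcal A\subset p\subset\F$.
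\end{lem}

\begin{lem}\label{l:infty}
A point $x$ of a minimal system is $\infty$-step AA if and only if $N(x,K)\notin\F_{fip}$ for every compact set $K$ with $x\notin K$.
\end{lem}
\begin{proof}
If $x\ne y\in\RP^{[\infty]}[x]$, take a closed neighborhood $K$ of $y$ not containing $x$. Then $N(x,K)\in\F_{fip}$ by Proposition~\ref{p:SY}(3). If $x$ is $\infty$-step AA and $x\notin K$, then every point of $K$ has a neighborhood $U$ with $N(x,U)\notin\F_{fip}$. Cover $K$ by finitely many of them and use the Ramsey property of $\F_{fip}$.
\end{proof}

\section{Cubic recurrence sets}

The aim of this section is to produce members of $\F_{P_d}$ and $\F_{B_d}$. We first record the easy half of Theorem D.

\begin{prop}\label{p:loss}
Suppose that $d\to(k)_r$ and let $F=F_1\cup\cdots\cup F_r$. If $F\in\F_{P_d}$ (resp. $\F_{B_d}$), then some $F_i$ is in $\F_{P_k}$ (resp. $\F_{B_k}$). In particular, $\F_{P_1}$ and $\F_{B_1}$ have the Ramsey property.
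\end{prop}
\begin{proof}
Assume that $F\in\F_{P_d}$ and that no $F_i$ is in $\F_{P_k}$. For each $i$ take a system and a set $A_i$ of positive measure which returns along no finite IP-set of length $k$ in $F_i$. In the product system, $A_1\times\cdots\times A_r$ returns along some $FS(g_1,\ldots,g_d)\subset F$. Color $\alpha$ by the least $i$ with $g_\alpha\in F_i$. There are $i$ and disjoint non-empty $\beta_1,\ldots,\beta_k$ such that
$$FS(g_{\beta_1},\ldots,g_{\beta_k})\subset F_i\cap FS(g_1,\ldots,g_d).$$
Then $A_i$ returns along this set, a contradiction.

In the topological case we have minimal systems $(X_i,T_i)$ and non-empty open sets $U_i$. The same argument applies once we have a minimal subset of $\prod_iX_i$ meeting $\prod_iU_i$. Take a point $(z_i)$ of any minimal subset, and $h_i\in G$ with $T_i^{h_i}z_i\in U_i$. The image of that minimal set under the automorphism $T_1^{h_1}\times\cdots\times T_r^{h_r}$ is as required.
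\end{proof}

The next lemma is a simple case of a result of Gillis \cite{Gi}. The proposition after it is the selection argument of \cite[Section 4.2]{YY}. We include the short proofs.

\begin{lem}\label{l:gillis}
Let $\mu(A)\ge a>0$, let $m\ge2/a$ and let $s_1,\ldots,s_m\in G$. Then there are $i<j$ with $\mu(A\cap T^{-(s_j-s_i)}A)\ge a^2/2$. In particular, every $\Delta$-set is a Poincar\'e set.
\end{lem}
\begin{proof}
Put $c=\mu(A)$. By the Cauchy--Schwarz inequality,
$$\sum_{i,j}\mu(T^{-s_i}A\cap T^{-s_j}A)\ge m^2c^2.$$
The terms with $i=j$ contribute $mc\le m^2c^2/2$. So one of the other terms is at least $c^2/2$.
\end{proof}

\begin{prop}\label{p:fip}
$\F_{fip}\subset\F_{P_d}$ for every $d\in\N$.
\end{prop}
\begin{proof}
Let $F\in\F_{fip}$ and $a_0=\mu(A)>0$. For $1\le k\le d$ put $a_k=a_{k-1}^2/2$ and $m_k=\lceil2/a_{k-1}\rceil$. Take a finite IP-set of length $m_1+\cdots+m_d$ in $F$, and cut its generators into blocks of sizes $m_1,\ldots,m_d$.

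Put $A_0=A$, and suppose that $\mu(A_{k-1})\ge a_{k-1}$. Apply Lemma~\ref{l:gillis} to the partial sums of the $k$-th block. We get a sum $g_k$ of one or more generators of this block such that $A_k=A_{k-1}\cap T^{-g_k}A_{k-1}$ has measure at least $a_k$. The blocks are disjoint, so $FS(g_1,\ldots,g_d)\subset F$. Finally, $A_d=A\cap\bigcap_\alpha T^{-g_\alpha}A$ has positive measure.
\end{proof}

Call $p\in\beta G$ a \emph{Poincar\'e ultrafilter} if $p\subset\F_{P_1}$, and a \emph{Birkhoff ultrafilter} if $p\subset\F_{B_1}$. Every Poincar\'e ultrafilter is a Birkhoff ultrafilter. We now run the selection with a different ultrafilter at each step.

\begin{prop}\label{p:select}
Let $p_1,\ldots,p_d$ be Poincar\'e (resp. Birkhoff) ultrafilters. If $F\in p_\alpha$ for every non-empty $\alpha\subset[d]$, then $F\in\F_{P_d}$ (resp. $F\in\F_{B_d}$).
\end{prop}
\begin{proof}
We use induction on $d$. The case $d=1$ is the definition. Let $d\ge2$ and $\mu(A)>0$, and let $\beta$ range over the non-empty subsets of $\{2,\ldots,d\}$. Since $F\in p_1$ and $F\in p_1+p_\beta$, the set
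$$F\cap\bigcap_\beta\{g:F-g\in p_\beta\}$$
belongs to $p_1$. Hence it contains some $g_1$ for which $A'=A\cap T^{-g_1}A$ has positive measure.

The set $F'=F\cap(F-g_1)$ belongs to every $p_\beta$. By the induction hypothesis, $A'$ returns along some $FS(g_2,\ldots,g_d)\subset F'$. This means that $FS(g_1,\ldots,g_d)\subset F$ and that $A$ returns along it. For Birkhoff ultrafilters, replace the sets of positive measure by non-empty open sets.
\end{proof}

Veech's theorem supplies the ultrafilters that we need.

\begin{lem}\label{l:veech}
Let $(X,T)$ be minimal and $(x,y)\in\RP^{[1]}(X)$. Then there is $p\in\beta G$ with $px=y$ such that every member of $p$ contains a $\Delta$-set. In particular, $p$ is a Poincar\'e ultrafilter.
\end{lem}
\begin{proof}
Take $z$ and $(t_i)$ from Proposition~\ref{p:Veech}. Let $q$ and $q'$ be the images of one non-principal ultrafilter on $\N$ under $i\mapsto t_i$ and $i\mapsto-t_i$. Then $qx=z$ and $q'z=y$, so $p=q'+q$ satisfies $px=y$.

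If $F\in p$, then $E=\{s:F+s\in q\}\in q$. So we can choose inductively $s_j\in E\cap\bigcap_{i<j}(F+s_i)$. Then $s_j-s_i\in F$ for all $i<j$. The last assertion follows from Lemma~\ref{l:gillis}.
\end{proof}

\section{Cubic recurrence and almost automorphy}

This section has two parts. The first treats all countable abelian groups and gives Theorem B. The second deals with the groups which behave like $\Z$ and gives Theorem A.

\subsection{Finite fibers}
Since $\F_{B_d}^*$-recurrence implies $\F_{P_d}^*$-recurrence, Theorem B is contained in the following quantitative statement.

\begin{thm}\label{t:finite}
Let $(X,T)$ be minimal and $x\in X$.
\begin{enumerate}
\item If $x$ is $\F_{P_d}^*$-recurrent, then $x$ is $\infty$-step AA and every fiber of $\tau:X_\infty\to X_{eq}$ has at most $2^{d-1}$ points.
\item If $x$ is $\infty$-step AA and $\tau$ is finite-to-one, then $x$ is $\F_{B_d}^*$-recurrent for some $d\in\N$.
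\end{enumerate}
\end{thm}

The bound $2^{d-1}$ cannot be improved (Remark~\ref{r:sharp}). Each half of the theorem rests on one proposition.

\begin{prop}\label{p:steer}
Let $(Y,T)$ be minimal and distal, and let $y\in Y$. If $\RP^{[1]}[y]$ has more than $2^{d-1}$ points, then $y$ is not $\F_{P_d}^*$-recurrent.
\end{prop}
\begin{proof}
We choose Poincar\'e ultrafilters $p_d,p_{d-1},\ldots,p_1$, in this order, so that $p_\alpha y\ne y$ for every non-empty $\alpha\subset[d]$.

Let $1\le i\le d$, and suppose that the $p_j$ with $j>i$ have been chosen. The set
$$\Sigma=\{y\}\cup\{p_\beta y:\emptyset\ne\beta\subset\{i+1,\ldots,d\}\}$$
has at most $2^{d-i}\le2^{d-1}$ points. So there is $z\in\RP^{[1]}[y]\setminus\Sigma$. By Lemma~\ref{l:veech} there is a Poincar\'e ultrafilter $p_i$ with $p_iz=y$. Since $Y$ is distal, $p_i$ acts injectively, and thus $p_is\ne y$ for every $s\in\Sigma$. In other words, $p_\alpha y\ne y$ whenever $\min\alpha=i$.

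Let $V$ be a closed neighborhood of $y$ containing none of the points $p_\alpha y$. Then $F=N(y,Y\setminus V)$ belongs to every $p_\alpha$. By Proposition~\ref{p:select} we have $F\in\F_{P_d}$, while $F\cap N(y,V)=\emptyset$.
\end{proof}

\begin{prop}\label{p:suff}
Let $(X,T)$ be minimal and $x\in X$. Let $K\subset X$ be a set, possibly empty, whose interior contains $\RP^{[1]}[x]\setminus\{x\}$. If $N(x,K)$ contains no finite IP-set of length $d$, then $x$ is $\F_{B_d}^*$-recurrent.
\end{prop}
\begin{proof}
Let $V$ be a neighborhood of $x$. Then $V\cup K$ is a neighborhood of $\RP^{[1]}[x]$, which is the fiber of $X\to X_{eq}$ through $x$. By compactness there is $\ep>0$ such that
$$|g|<\ep\ \Longrightarrow\ g\in N(x,V)\cup N(x,K).$$
Let $F\in\F_{B_d}$. A non-empty open subset of $X_{eq}$ of diameter less than $\ep$ returns along some $FS(g_1,\ldots,g_d)\subset F$. Thus $|g_\alpha|<\ep$ for all $\alpha$. Some $g_\alpha$ is not in $N(x,K)$, and this element lies in $F\cap N(x,V)$.
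\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:finite}]
Put $y=\pi(x)$ and $\Phi=\tau^{-1}(\tau(y))$.

(1) Let $K$ be compact with $x\notin K$. The set $N(x,K)$ is disjoint from $N(x,X\setminus K)$, so it is not in $\F_{P_d}$. By Proposition~\ref{p:fip} it is not in $\F_{fip}$. Lemma~\ref{l:infty} now shows that $x$ is $\infty$-step AA.

Since $N(y,V)=N(x,\pi^{-1}V)$, the point $y$ is also $\F_{P_d}^*$-recurrent. As $X_\infty$ is distal, $\Phi$ has at most $2^{d-1}$ points by Proposition~\ref{p:steer}. Given $w\in X_{eq}$, take $p\in\beta G$ with $pw=\tau(y)$. Then $p$ maps $\tau^{-1}(w)$ injectively into $\Phi$. So the bound holds for all fibers.

(2) Let $L$ be a closed neighborhood of the finite set $\Phi\setminus\{y\}$ with $y\notin L$, and put $K=\pi^{-1}(L)$. Since $\pi^{-1}(y)=\{x\}$, the set
$$\RP^{[1]}[x]\setminus\{x\}=\pi^{-1}(\Phi\setminus\{y\})$$
lies in the interior of $K$. Also $K$ is compact and $x\notin K$. By Lemma~\ref{l:infty} there is $d$ such that $N(x,K)$ contains no finite IP-set of length $d$. It remains to apply Proposition~\ref{p:suff}.
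\end{proof}

\subsection{Trivial fibers}
The next theorem contains Theorem A and the implication (2) $\Rightarrow$ (1) of Theorem C.

\begin{thm}\label{t:collapse}
Assume that $G/\ell G$ is finite for every prime $\ell$. Let $(X,T)$ be minimal, $x\in X$ and $d\in\N$. The following are equivalent.
\begin{enumerate}
\item $x$ is $\F_{P_d}^*$-recurrent;
\item $x$ is $\F_{B_d}^*$-recurrent;
\item $x$ is almost automorphic.
\end{enumerate}
\end{thm}

We have to show that a finite fiber of $\tau$ is a single point. For finitely generated $G$ this can also be deduced from the work of Sacker and Sell \cite{SS} on finite extensions. The argument below needs no generators. It relies on the classical fact that an infinite subshift has a non-trivial asymptotic pair.

\begin{prop}\label{p:period}
Let $(X,T)$ be minimal and let $y\in X_\infty$ be such that $\Phi=\tau^{-1}(\tau(y))$ is finite. Then there is $M\in\N$ with the following property: for each neighborhood $V$ of $y$ there is $\ep>0$ such that $T^{Mg}y\in V$ whenever $|g|<\ep$.
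\end{prop}
\begin{proof}
Let $\Omega$ be the set of all $\omega\in\Phi^{\Z}$ for which there are $g_i\in G$ and $u_i\in X_\infty$ with
$$|g_i|\to0\qquad\text{and}\qquad T^{jg_i}u_i\to\omega(j)\quad\text{for every }j\in\Z .$$
A diagonal argument shows that $\Omega$ is closed. Replacing $u_i$ by $T^{\pm g_i}u_i$, we see that it is invariant under the shift and its inverse.

We claim: if $\omega\in\Omega$, $v\in\Phi$, and $J=\{j\in\Z:\omega(j)=v\}$ contains finite IP-sets of every length, then $v=\omega(0)$. Indeed, let $FS(j_1,\ldots,j_{d+1})\subset J$ and put $v_i=T^{j_{d+1}g_i}u_i$. Then $u_i\to\omega(0)$ and $v_i\to v$. For every non-empty $\alpha\subset[d]$, both $T^{j_\alpha g_i}u_i$ and $T^{j_\alpha g_i}v_i$ tend to $v$. Hence $(\omega(0),v)\in\RP^{[d]}(X_\infty)$. As $d$ is arbitrary and $\RP^{[\infty]}(X_\infty)$ is the diagonal, the claim follows.

Suppose that $\omega,\omega'\in\Omega$ agree on $\N$. By the Ramsey property of $\F_{fip}$ in $\Z$, there is $v\in\Phi$ such that $\{j\in\N:\omega(j)=v\}$ contains finite IP-sets of every length. The claim gives $\omega(0)=v=\omega'(0)$.

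By compactness, there is then $L\in\N$ such that $\omega(1),\ldots,\omega(L)$ determine $\omega(0)$ for $\omega\in\Omega$. So any $L$ consecutive coordinates determine all the earlier ones. Finitely many distinct points of $\Omega$ therefore have distinct words on $[n+1,n+L]$ when $n$ is large. This shows that $\Omega$ has at most $(\#\Phi)^L$ points. The shift permutes this finite set, so there is $M\in\N$ with $\omega(M)=\omega(0)$ for all $\omega\in\Omega$.

Assume that the conclusion fails for this $M$ and an open neighborhood $V$ of $y$. Then there are $g_i$ with $|g_i|\to0$ and $T^{Mg_i}y\notin V$. Passing to a subsequence, let $T^{jg_i}y\to\omega(j)$ for each $j\in\Z$. Since $|jg_i|\to0$, each $\omega(j)$ lies in $\Phi$, and hence $\omega\in\Omega$. But $\omega(0)=y$ and $\omega(M)\notin V$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:collapse}]
(3) $\Rightarrow$ (2) is Proposition~\ref{p:suff} with $K=\emptyset$, and (2) $\Rightarrow$ (1) is clear.

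(1) $\Rightarrow$ (3). Put $y=\pi(x)$ and $\Phi=\tau^{-1}(\tau(y))$. By Theorem~\ref{t:finite}, $\pi^{-1}(y)=\{x\}$ and $\Phi$ is finite. Since $\RP^{[1]}[x]=\pi^{-1}(\Phi)$, it suffices to prove that $\Phi=\{y\}$.

Assume that $z\in\Phi\setminus\{y\}$. Take disjoint neighborhoods $V$ of $y$ and $U$ of $z$, and let $M$ and $\ep$ be given by Proposition~\ref{p:period}. By Lemma~\ref{l:veech}, $N(y,U)$ contains a $\Delta$-set $\{s_j-s_i:i<j\}$.

For $m,n\in\N$ the group $mG/mnG$ is a quotient of $G/nG$. So the hypothesis on $G$ implies that $G/MG$ is finite. After passing to a subsequence we may therefore write $s_i=s+Mt_i$ with $s,t_i\in G$. Since $X_{eq}$ is compact, there are $i<j$ with
$$|t_j-t_i|=\rho\big(T^{t_j}\tau(y),T^{t_i}\tau(y)\big)<\ep .$$
Then $s_j-s_i=M(t_j-t_i)$ lies in $N(y,V)\cap N(y,U)=\emptyset$, a contradiction.
\end{proof}

\section{Cubic recurrence and quadratic maps}

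We turn to explicit sets. First we show that for sets defined by quadratic maps, cubic recurrence reduces to a question on finite sums in a compact group. We then deduce Theorems C and D and give two examples.

\subsection{Quadratic maps}
Let $H$ be a compact metrizable abelian group, and let $\|\cdot\|$ be the distance to $0$ in an invariant metric. A map $Q:G\to H$ is \emph{quadratic} if
$$b(g,h)=Q(g+h)-Q(g)-Q(h)$$
is additive in each variable. Then $Q(0)=0$ and
\begin{equation}\label{e:expand}
Q(g_\alpha)=\sum_{i\in\alpha}Q(g_i)+\sum_{i,j\in\alpha,\ i<j}b(g_i,g_j).
\end{equation}
We call $Q$ \emph{rich} if $Q^{-1}(O)$ is a Poincar\'e set for every non-empty open $O\subset H$. In that case, by Proposition~\ref{p:loss} and Lemma~\ref{l:uf}, for every $\theta\in H$ there is a Poincar\'e ultrafilter $p$ with $\ulim{p}Q=\theta$.

\begin{thm}\label{t:quad}
Let $Q:G\to H$ be a rich quadratic map and let $W\subset H$ be open.
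\begin{enumerate}
\item If $W$ contains a finite IP-set of length $d$, then $Q^{-1}(W)\in\F_{P_d}$.
\item If $Q^{-1}(W)\in\F_{B_d}$, then $\overline W$ contains a finite IP-set of length $d$.
\end{enumerate}
\end{thm}

Two lemmas are needed. Let $X_Q$ be the orbit closure of $Q$ in $H^G$ under the shift $(T^gz)(h)=z(h+g)$.

\begin{lem}\label{l:XQ}
For a quadratic map $Q$ the system $X_Q$ is minimal, and every $z\in X_Q$ satisfies
\begin{equation}\label{e:second}
z(g+h)-z(g)-z(h)+z(0)=b(g,h)\qquad(g,h\in G).
\end{equation}
\end{lem}
\begin{proof}
For $z=T^mQ$ the left side of \eqref{e:second} equals $b(m+g,h)-b(m,h)=b(g,h)$, and the identity passes to limits. So for $z,z'\in X_Q$ we have $z-z'=\theta+\chi$, where $\theta$ is a constant and $\chi:G\to H$ is a homomorphism. Then
$$(T^gz-T^gz')(h)=\theta+\chi(g)+\chi(h).$$
If this tends to $0$ for all $h$ along some sequence of $g$, then $\chi=0$ and $\theta=0$. Hence $X_Q$ is distal. It has a dense orbit, so it is minimal.
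\end{proof}

\begin{lem}\label{l:add}
Let $Q$ be quadratic and let $p_1,\ldots,p_d$ be Birkhoff ultrafilters. Then $\ulim{p_\alpha}Q=\sum_{i\in\alpha}\ulim{p_i}Q$ for every non-empty $\alpha\subset[d]$.
\end{lem}
\begin{proof}
Let $\chi:G\to H$ be a homomorphism. The group $G$ acts minimally on $\overline{\chi(G)}$ by translations. Testing with a small ball shows that $\{g:\|\chi(g)\|\ge\eta\}$ is not a Birkhoff set for any $\eta>0$. Therefore $\ulim{p_i}\chi=0$ for each $i$, and by additivity $\ulim{p_\beta}\chi=0$ for each $\beta$. Taking $\chi=b(g,\cdot)$, we get
$$\ulim{(p_i+p_\beta)}Q=\ulim{p_i}_g\,\ulim{p_\beta}_h\big(Q(g)+Q(h)+b(g,h)\big)=\ulim{p_i}Q+\ulim{p_\beta}Q .$$
Induction on the size of $\alpha$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:quad}]
(1) Let $FS(\theta_1,\ldots,\theta_d)\subset W$. Take Poincar\'e ultrafilters $p_i$ with $\ulim{p_i}Q=\theta_i$. By Lemma~\ref{l:add}, $Q^{-1}(W)$ belongs to every $p_\alpha$. So Proposition~\ref{p:select} applies.

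(2) Let $\eta>0$. The non-empty open set $\{z\in X_Q:\|z(0)\|<\eta\}$ returns along some $FS(g_1,\ldots,g_d)\subset Q^{-1}(W)$. Thus there is $z\in X_Q$ with $\|z(0)\|<\eta$ and $\|z(g_\alpha)\|<\eta$ for all $\alpha$. By \eqref{e:second}, $\|b(g_i,g_j)\|<4\eta$ for $i\ne j$. By \eqref{e:expand}, every element of $FS(Q(g_1),\ldots,Q(g_d))$ lies within $2d^2\eta$ of $W$. Now let $\eta\to0$ and use the compactness of $H^d$.
\end{proof}

\subsection{Groups with an infinite quotient of prime exponent}
In this subsection we complete the proof of Theorem C. Write $\mathbb F_\ell=\Z/\ell\Z$. We use Olson's theorem \cite{O}: every sequence of more than $k(\ell-1)$ vectors in $\mathbb F_\ell^k$ has a non-empty subsequence with sum $0$. The bound is exact, as one sees by repeating each basis vector $\ell-1$ times.

\begin{thm}\label{t:torsion}
Let $\ell$ be a prime with $G/\ell G$ infinite, and let $k\in\N$. Then there are a minimal system $(X,T)$ and $x\in X$ such that, for each $d\in\N$, the following are equivalent.
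\begin{enumerate}
\item $x$ is $\F_{P_d}^*$-recurrent;
\item $x$ is $\F_{B_d}^*$-recurrent;
\item $d>k(\ell-1)$.
\end{enumerate}
\end{thm}
\begin{proof}
Choose a basis $\{u_{c,i},v_{c,i}:c\in[k],\ i\in\N\}$ of the vector space $G/\ell G$. Let $u^*_{c,i}$ and $v^*_{c,i}$ be the coordinate functions, viewed as functions on $G$. Define a quadratic map $Q:G\to H=\mathbb F_\ell^k$ by
$$Q(g)_c=\sum_{i\in\N}u^*_{c,i}(g)\,v^*_{c,i}(g)\qquad(c\in[k]).$$
Given $\theta\in H$, let $s_i\in G$ represent $\sum_c\big(u_{c,i}-\theta_c\sum_{t<i}v_{c,t}\big)$. For $i<j$ the element $s_j-s_i$ represents
$$\sum_c\Big(u_{c,j}-u_{c,i}-\theta_c\sum_{i\le t<j}v_{c,t}\Big),$$
so $Q(s_j-s_i)=\theta$. Thus $Q^{-1}(\theta)$ contains a $\Delta$-set, and $Q$ is rich by Lemma~\ref{l:gillis}.

Put $X=X_Q$ and $x=Q$. The sets $V_E=\{z\in X:z|_E=Q|_E\}$, with $E\subset G$ finite and $0\in E$, form a base of open neighborhoods of $x$. Moreover
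$$N(x,V_E)=\{g:Q(g)=0\text{ and }b(g,h)=0\text{ for all }h\in E\}.$$

(2) $\Rightarrow$ (1) is clear.

(1) $\Rightarrow$ (3). If $d\le k(\ell-1)$, then $H\setminus\{0\}$ contains a finite IP-set of length $d$. By Theorem~\ref{t:quad}, the set $\{g:Q(g)\ne0\}$ is in $\F_{P_d}$. It is disjoint from $N(x,V_{\{0\}})$.

(3) $\Rightarrow$ (2). Let $F\in\F_{B_d}$. The set $V_E$ returns along some $FS(g_1,\ldots,g_d)\subset F$. So there is $z\in X$ such that $z(0)=z(g_\alpha)=0$ and $z(g_\alpha+h)=z(h)$ for all $\alpha$ and all $h\in E$. By \eqref{e:second}, $b(g_\alpha,h)=0$ for $h\in E$, and $b(g_i,g_j)=0$ for $i\ne j$. Hence $Q(g_\alpha)=\sum_{i\in\alpha}Q(g_i)$ by \eqref{e:expand}. Olson's theorem gives a non-empty $\alpha$ with $Q(g_\alpha)=0$. Then $g_\alpha\in F\cap N(x,V_E)$.
\end{proof}

\begin{proof}[Proof of Theorem C]
(2) $\Rightarrow$ (1) is Theorem~\ref{t:collapse}. If (2) fails for a prime $\ell$, apply Theorem~\ref{t:torsion} with $k=1$. The resulting point is $\F_{P_\ell}^*$-recurrent but not $\F_{P_1}^*$-recurrent, so (1) fails.
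\end{proof}

\begin{rem}\label{r:sharp}
Take $\ell=2$ and $d=k+1$ in Theorem~\ref{t:torsion}. Then $x$ is $\infty$-step AA by Theorem~\ref{t:finite}. For $\theta\in H$ let $p$ be a Poincar\'e ultrafilter with $\ulim{p}Q=\theta$. As in the proof of Lemma~\ref{l:add}, we have $\ulim{p}_gb(g,h)=0$ for all $h$, and $\ulim{p}_g|g|=0$. Hence $px=x+\theta$, and this point has the same image in $X_{eq}$ as $x$. By minimality, $z\mapsto z+\theta$ is an automorphism of $X$. So all the points $x+\theta$ are $\infty$-step AA, and their images in $X_\infty$ are $2^{d-1}$ distinct points of one fiber of $\tau$. Thus the bound in Theorem~\ref{t:finite}(1) is attained.
\end{rem}

\subsection{The Ramsey property}
From now on $G=\Z$. We give $\T^m=\mathbb R^m/\Z^m$ the maximum metric. The following lemma is well known. Sets of this kind are the standard examples of sets of single but not double recurrence; see \cite{F,FLW}.

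\begin{lem}\label{l:weyl}
If $1,\lambda_1,\ldots,\lambda_m$ are rationally independent, then $Q(n)=(n^2\lambda_1,\ldots,n^2\lambda_m)$ is a rich quadratic map from $\Z$ to $\T^m$.
\end{lem}
\begin{proof}
Let $O\subset\T^m$ be non-empty and open. Take a continuous $\varphi\ge0$ supported in $O$ with $\int\varphi=1$. Approximating $\varphi$ by trigonometric polynomials and using Weyl's theorem, we see that
$$\frac1N\sum_{n=1}^N\varphi(Q(n))e^{2\pi int}$$
tends to $1$ for $t=0$ and to $0$ for every other $t\in\T$. Let $\mu(A)>0$, and let $\sigma$ be the spectral measure of $1_A$. By dominated convergence,
$$\lim_{N\to\infty}\frac1N\sum_{n=1}^N\varphi(Q(n))\,\mu(A\cap T^{-n}A)=\sigma(\{0\})\ge\mu(A)^2 .$$
So $\mu(A\cap T^{-n}A)>0$ for some $n$ with $Q(n)\in O$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Proposition~\ref{p:loss} gives (1) $\Rightarrow$ (2) and (1) $\Rightarrow$ (3). Each of (2) and (3) implies (4), because $\F_{P_j}\subset\F_{B_j}$ for all $j$.

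(4) $\Rightarrow$ (1). Let $c$ be an $r$-coloring of the non-empty subsets of $[d]$, and take $Q:\Z\to\T^d$ as in Lemma~\ref{l:weyl}. For $\emptyset\ne\alpha\subset[d]$ let $\theta_\alpha\in\T^d$ have coordinates $1/3$ on $\alpha$ and $0$ elsewhere. Let $W_\alpha$ be the open ball of radius $1/10$ around $\theta_\alpha$. The closures of these balls are pairwise disjoint, and
\begin{equation}\label{e:union}
(\overline{W_\alpha}+\overline{W_\beta})\cap\overline{W_\gamma}\ne\emptyset\ \Longrightarrow\ \alpha\cap\beta=\emptyset\ \text{ and }\ \gamma=\alpha\cup\beta .
\end{equation}
Indeed, in this case $\theta_\alpha+\theta_\beta-\theta_\gamma$ has norm at most $3/10$, and its coordinates are multiples of $1/3$. So it is $0$, that is, $1_\alpha+1_\beta\equiv1_\gamma\pmod 3$.

For $1\le i\le r$ put
$$F_i=Q^{-1}\Big(\bigcup_{c(\alpha)=i}W_\alpha\Big).$$
The set $\bigcup_\alpha W_\alpha$ contains $FS(\theta_{\{1\}},\ldots,\theta_{\{d\}})$. So $F_1\cup\cdots\cup F_r\in\F_{P_d}$ by Theorem~\ref{t:quad}(1), and by (4) some $F_i$ is in $\F_{B_k}$. By Theorem~\ref{t:quad}(2) there are $w_1,\ldots,w_k\in\T^d$ with the following property: for each non-empty $J\subset[k]$, the sum $w_J$ lies in $\overline{W_{\gamma(J)}}$ for a unique $\gamma(J)$, and $c(\gamma(J))=i$.

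By \eqref{e:union}, the sets $\beta_j=\gamma(\{j\})$ are pairwise disjoint. Induction on the size of $J$ gives $\gamma(J)=\bigcup_{j\in J}\beta_j$. So all non-empty unions of $\beta_1,\ldots,\beta_k$ have color $i$. This proves $d\to(k)_r$.
\end{proof}

\begin{cor}\label{c:ramsey}
Let $d\ge2$. Some member of $\F_{P_d}$ is the union of two sets that are not in $\F_{B_d}$. In particular, neither $\F_{P_d}$ nor $\F_{B_d}$ has the Ramsey property.
\end{cor}
\begin{proof}
Give one color to the singletons of $[d]$ and another to the remaining non-empty subsets. The only $d$ pairwise disjoint non-empty subsets of $[d]$ are the singletons, and their union has the other color. So $d\to(d)_2$ is false, and Theorem D applies.
\end{proof}

The first of our two examples answers part (c) of the question.

\begin{exmp}\label{ex:threshold}
Let $\lambda$ be irrational, let $\ep>0$ and put $E(\lambda,\ep)=\{n\in\Z:\|n^2\lambda\|>\ep\}$. Then
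$$E(\lambda,\ep)\in\F_{P_d}\ \text{ if }\ \ep<\tfrac1{d+1},\qquad E(\lambda,\ep)\notin\F_{B_d}\ \text{ if }\ \ep>\tfrac1{d+1}.$$
Consequently, for all $d\ge1$ and $k\ge2$, neither $\F_{P_d}$ nor $\F_{B_d}$ is contained in $\F_{k,0}^*$.
\end{exmp}
\begin{proof}
We apply Theorem~\ref{t:quad} to $Q(n)=n^2\lambda$ and $W=\{\theta\in\T:\|\theta\|>\ep\}$. If $\ep<1/(d+1)$, then $W$ contains $FS(\theta,\ldots,\theta)$ with $d$ copies of $\theta=1/(d+1)$. On the other hand, for any $\theta_1,\ldots,\theta_d\in\T$, two of the $d+1$ points $0,\theta_1,\theta_1+\theta_2,\ldots,\theta_1+\cdots+\theta_d$ are within $1/(d+1)$ of each other. So $\overline W$ contains no finite IP-set of length $d$ when $\ep>1/(d+1)$.

The $2$-step nilsystem $S(u,v)=(u+\lambda,v+2u+\lambda)$ satisfies $S^n(0,0)=(n\lambda,n^2\lambda)$. Hence the complement of $E(\lambda,\ep)$ belongs to $\F_{2,0}\subset\F_{k,0}$.
\end{proof}

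K\v r\'\i\v z \cite{Kr} constructed a Birkhoff set which is not a Poincar\'e set. The second example carries this over to every order.

\begin{exmp}\label{ex:kriz}
For every $d\in\N$ there is a set in $\F_{B_d}\setminus\F_{P_d}$.
\end{exmp}
\begin{proof}
Let $R\in\F_{B_1}\setminus\F_{P_1}$ be K\v r\'\i\v z's set. We may assume that $d\ge2$. Fix $\ep$ with $1/(d+1)<\ep<1/d$. By Proposition~\ref{p:loss} and Lemma~\ref{l:uf} there is a Birkhoff ultrafilter $p_1$ containing $R$. Take an irrational $\lambda$ and put $\theta=\ulim{p_1}_nn^2\lambda\in\T$. Replacing $\lambda$ by a suitable positive integer multiple, we may assume that $\|\theta\|<1/d-\ep$. We show that $F=R\cup E(\lambda,\ep)$ is as required.

Let $p_2,\ldots,p_d$ be Poincar\'e ultrafilters along which $n^2\lambda$ tends to $1/d$. If $\alpha\ne\{1\}$, then by Lemma~\ref{l:add} the limit of $n^2\lambda$ along $p_\alpha$ is $j/d$ or $j/d+\theta$, with $1\le j\le d-1$. Its norm exceeds $\ep$, so $F\in p_\alpha$. Also $F\in p_1$. Proposition~\ref{p:select} gives $F\in\F_{B_d}$.

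By Example~\ref{ex:threshold}, $E(\lambda,\ep)\notin\F_{P_d}$. So some set $A$ of positive measure returns along no finite IP-set of length $d$ in $E(\lambda,\ep)$. In another system, some set $A'$ of positive measure returns along no $\{n\}$ with $n\in R$. Suppose that $A\times A'$ returns along a finite IP-set of length $d$ in $F$. By the choice of $A'$, this IP-set misses $R$. So it is contained in $E(\lambda,\ep)$, contrary to the choice of $A$. Hence $F\notin\F_{P_d}$.
\end{proof}

\end{document}
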